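\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\gl}{gldim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\add}{\mathbf{add}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cF}{\mathcal F}
\newcommand{\Bbar}{\overline B}
\newcommand{\bu}{\bullet}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
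\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[McKay for modular reflection groups]{A McKay correspondence for modular reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\leqslant\GL(V)$ be a finite group with polynomial invariants whose pseudo-reflections have order two. For $|G|$ invertible in the ground field, Buchweitz, Faber and Ingalls showed that the reflection arrangement gives a noncommutative resolution of the discriminant. We treat the case where the characteristic $p\neq 2$ divides $|G|$. The arrangement alone then rarely suffices, and we add to it the ramification divisors of the maps $V/H\to V/G$ with $H$ parabolic. The resulting maximal Cohen--Macaulay module gives a noncommutative resolution if and only if a Sylow $p$-subgroup permutes a basis of $V$. In that case we compute the global dimension, and the module has as many nonisomorphic indecomposable summands as $G$ has nontrivial irreducible complex characters. This covers all Weyl groups in odd very good characteristic. For the classical discriminant the resolution exists over the integers.
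\end{abstract}
\maketitle

\section{Introduction}

In the algebraic form due to Auslander \cite{Aus}, the McKay correspondence matches the irreducible representations of a finite group $G\leqslant\GL(V)$ without pseudo-reflections with the indecomposable summands of $S=K[V]$ over the invariant ring $R=S^G$. Buchweitz, Faber and Ingalls \cite{BFI} found a counterpart for groups generated by reflections of order two. There the discriminant $R/(\Delta)$ takes the place of $R$, and the reflection arrangement $S/(J)$ takes the place of $S$. Their main theorem \cite[Theorem D]{BFI} identifies $\End_{R/(\Delta)}(S/(J))$ with the quotient of the skew group ring $A=S*G$ by the idempotent of the trivial representation. This ring has global dimension $n=\dim V$ unless $|G|=2$, and the indecomposable summands of $S/(J)$ correspond to the nontrivial irreducible representations. In particular it is a \emph{noncommutative resolution} (=NCR) of $R/(\Delta)$: it has finite global dimension and is the endomorphism ring of a finitely generated module of full support.

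All this requires $|G|$ to be invertible in $K$, as does the later work on the groups $G(m,l,2)$ \cite{May} and on the symmetric groups \cite{FIMT}. We study the \emph{modular} case, where the characteristic $p$ of the algebraically closed field $K$ divides $|G|$. The first example is the discriminant of a polynomial of degree $n\geq p$. Now the trivial representation has no idempotent and $A$ has infinite global dimension.

The remedy is to keep track of the intermediate quotients $V/H$, where $H$ runs through the \emph{parabolic} subgroups, that is, the pointwise stabilizers of subspaces of $V$. Put
\[
U=\bigoplus_{H\text{ parabolic}}K[G/H],\qquad B=\End_A(S\otimes U),\qquad \Bbar=B/BeB,
\]
where $e$ is the projection onto the summand with $H=G$. If $p\nmid|G|$, then $B$ is Morita equivalent to $A$, and $\Bbar$ to the algebra of \cite{BFI}. Our first result holds in every characteristic and allows pseudo-reflections of any order, transvections included.

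\begin{thma}[=Thm.~\ref{thm:A}]
Let $1\neq G\leqslant\GL(V)$ be a finite group such that $S^G$ is a polynomial ring. Let $P$ be a Sylow $p$-subgroup and $Q$ the pointwise stabilizer of $V^P$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\Bbar$ has finite global dimension.
\item $P$ permutes a basis of $V$.
\item $Q$ is a Young subgroup of the symmetric group on some basis of $V$.
\end{enumerate}
\end{thma}

To pass to the discriminant, call $G$ a \emph{true reflection group} if $p\neq2$, the ring $S^G$ is polynomial, and all pseudo-reflections in $G$ have order two. Let $J_H$ be the equation of the reflection arrangement of $H$, so that $J=J_G$ and $\Delta=J^2$. The ramification divisor of $V/H\to V/G$ has the coordinate ring $S^H/(J/J_H)$, and we set
\[
M=\bigoplus_{H\text{ parabolic}}S^H/(J/J_H).
\]
This is a maximal Cohen--Macaulay (=CM) module over $R/(\Delta)$, and its summand for $H=1$ is $S/(J)$. As for symmetric groups, we call the direct summands of sums of copies of $U$ \emph{Young modules}. They lift to characteristic zero and so have ordinary characters. The main theorem reads as follows.

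\begin{thmb}[=Thm.~\ref{thm:main} and Cor.~\ref{cor:mckay}]
Let $G\neq 1$ be a true reflection group. Then $\Bbar\cong\End_{R/(\Delta)}(M)$, and this ring is CM over $R/(\Delta)$. It is an NCR if and only if $P$ permutes a basis of $V$. In that case:
\begin{enumerate}[\rm(a)]
\item The indecomposable summands of $M$ correspond bijectively to the nontrivial indecomposable Young modules. The characters of these, together with the trivial character, form a $\ZZ$-basis of the ring of virtual complex characters of $G$.
\item With $|P|=p^\nu$ and $C=N_G(Q)/Q\leqslant\GL(V^P)$, one has
\[
\gl\Bbar=n+(p-1)\nu-\varepsilon,\qquad
\varepsilon=\begin{cases}2&\text{if }C=1,\\ 1&\text{if }|C|=2\text{ and }C\not\leqslant\SL(V^P),\\ 0&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{thmb}

For $P=1$ one has $C=G$, the modules $M$ and $S/(J)$ have the same indecomposable summands, and Theorem B becomes the theorem of \cite{BFI}. The condition on $P$ also holds for the symmetric group $\fS_n$ on $K^n$ and for all Weyl groups in odd very good characteristic (Section~\ref{sec:ex}).

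None of the new summands can be omitted. This determines exactly when the arrangement itself still gives a resolution.

\begin{thmc}[=Cor.~\ref{cor:arr}]
Let $G$ be a true reflection group of order divisible by $p$. Then $\End_{R/(\Delta)}(S/(J))$ is an NCR if and only if $P$ permutes a basis of $V$ and the elements of order divisible by $p$ form a single conjugacy class.
\end{thmc}

Thus the arrangement of $\fS_n$ resolves the discriminant precisely for $n\leq p+1$. The module $M$, in contrast, works for all primes at once.

\begin{thmd}[=Thm.~\ref{thm:Z}]
Let $\fS_n$, $n\geq2$, act on $S=\ZZ[x_1,\dots,x_n]$, and form $M$ using the Young subgroups. Then $\End_{R/(\Delta)}(M)$ is CM over $R/(\Delta)$ and has global dimension at most $2n$.
\end{thmd}

One might hope to cover all true reflection groups by using other representations in place of $U$. This fails: for the dihedral group of order $10$ acting on $K^3$ in characteristic $5$, no representation containing the regular one works (Prop.~\ref{prop:nogo}). We make no claim about NCRs that do not come from representations of $G$.

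Let us indicate what we take from earlier work. The projectivity of $BeB$ and the passage to matrix factorizations adapt the arguments of \cite[Sections 3 and 4]{BFI}, which build on Kn\"orrer \cite{Kn}. For $\fS_n$ the degree zero part of $B$ is Morita equivalent to a Schur algebra. That its global dimension is finite is due to Akin--Buchsbaum \cite{AB} and Donkin \cite{Don}. We use its exact value, found by Totaro \cite{Tot}, and an Ext computation of Friedlander--Suslin \cite{FS}. In the same case a localization of $B$ is Morita equivalent to an affine Schur algebra; the global dimension of these is studied by other methods in \cite{DY}. Young modules for systems of subgroups go back to Grabmeier \cite{Gra}, and testing complexes on Brauer quotients to Bouc \cite{Bouc}. The proof of (a)$\Rightarrow$(b) in Theorem A is modelled on the amplitude inequalities of Iversen \cite{Iv} and J{\o}rgensen \cite{Jor}.

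\section{The Cast of Characters}

\begin{tabular}{ll}
$K$\dotfill & an algebraically closed field of characteristic $p>0$\\
$G\leqslant\GL(V)$\dotfill & a nontrivial finite group, with $n=\dim_KV$\\
$S=K[V]$, $R=S^G$\dotfill & the polynomial functions on $V$ and the invariants\\
$A=S*G$\dotfill & the skew group ring\\
$P$\dotfill & a Sylow $p$-subgroup of $G$, with $r=\dim V^P$\\
$D$\dotfill & any $p$-subgroup of $G$, with $r_D=\dim V^D$\\
$Q$\dotfill & the pointwise stabilizer of $V^P$\\
$C=N_G(Q)/Q$\dotfill & a subgroup of $\GL(V^P)$ of order prime to $p$\\
$\add X$\dotfill & the direct summands of finite sums of copies of $X$
\end{tabular}

\subsection{Conventions}
We assume that $R$ is a polynomial ring, except in Proposition~\ref{prop:young}, where this is a conclusion. Unadorned tensor products are over $K$. Modules over endomorphism rings are right modules unless stated otherwise. A complex of finite dimensional $KG$-modules is \emph{minimal} if no component of a differential is an isomorphism between indecomposable summands. Recall that the global dimension of a nonnegatively graded, module-finite $R$-algebra is the largest projective dimension of a simple module in degree zero.

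\subsection{Reflection groups}\label{sub:refl}
A \emph{pseudo-reflection} is an element whose fixed space is a hyperplane, its mirror. Since $K$ is infinite, every parabolic subgroup $H$ is the stabilizer of a vector $v$. The map $V/H\to V/G$ is \'etale at the image of $v$, and translation by $v$ commutes with $H$. So $S^H$ is regular at the origin. It is therefore a polynomial ring, and free over $R$. By Serre's theorem \cite{Ser}, $H$ is generated by pseudo-reflections.

Let $G$ be a true reflection group. Let $J_H$ be the product of linear equations for the mirrors of $H$, and put $J=J_G$ and $\Delta=J^2$. Each reflection in $H$ changes the sign of $J_H$, and any polynomial with this property vanishes on the mirrors of $H$. Hence
\begin{equation}\label{eq:anti}
\{f\in S\mid hf=\det(h)f\text{ for all }h\in H\}=J_HS^H .
\end{equation}
In particular $J/J_H\in S^H$, $\Delta\in R$ and $R\cap JS=(\Delta)$.

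\subsection{Permutation modules}
A \emph{$p$-permutation module} is a direct summand of a finite dimensional permutation $KG$-module. Equivalently, it has a basis permuted by $P$. The \emph{Brauer quotient} of a module $Y$ at $D$ is $Y(D)=Y^D/\sum_{D'<D}\Tr_{D'}^DY^{D'}$. We use the following facts, see \cite{Bro} or \cite[\S27]{The}.
\begin{enumerate}[\rm(P1)]
\item A $p$-permutation module $Y$ lifts, uniquely up to isomorphism, to a summand $\widehat Y$ of a permutation lattice over the Witt ring of $K$. The map $\widehat Y^H\to Y^H$ is onto for every subgroup $H$. If $\chi_Y$ denotes the character of $\widehat Y$, then $\dim\Hom_{KG}(Y,Y')=\langle\chi_Y,\chi_{Y'}\rangle$.
\item For a $G$-set $\Omega$ one has $K[\Omega](D)=K[\Omega^D]$, and on homomorphisms the Brauer quotient passes to the corresponding submatrix. On $p$-permutation modules it commutes with duals and tensor products.
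\item $Y\mapsto Y(P)$ is a bijection from the indecomposable $p$-permutation modules with $Y(P)\ne0$ to the simple $K[N_G(P)/P]$-modules.
\end{enumerate}

The next lemma is a form of Bouc's splitting criterion \cite{Bouc}.

\begin{lemma}\label{lem:bouc}
Let $Z_\bu$ be a minimal complex of $p$-permutation modules with $Z_i=0$ for $i>l$, and let $Y\neq0$ be a direct summand of $Z_l$. Then there is $D\leqslant P$ with $Y(D)\neq0$ and $H_l(Z_\bu(D))\neq0$.
\end{lemma}

\begin{proof}
Otherwise the map $u\colon Y\to Z_{l-1}$ is injective on all Brauer quotients, so its dual $u^*$ is surjective on them. By induction on $|D|$, the map $u^*$ is surjective on $D$-invariants for all $D\leqslant P$. As $Y^*$ is a permutation $P$-module, $u^*$ has a $P$-linear section. Averaging over $G/P$ gives a $G$-linear one, contrary to minimality.
\end{proof}

\begin{lemma}\label{lem:count}
Let $U$ be a $p$-permutation module with $KG\in\add U$, and let $Y_1,\dots,Y_k$ be its distinct indecomposable summands. If $\End_{KG}(U)$ has finite global dimension, then the $\chi_{Y_i}$ form a $\ZZ$-basis of the ring of virtual characters. In particular, $k$ is the number of conjugacy classes of $G$.
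\end{lemma}

\begin{proof}
By (P1), the Gram matrix of the $\chi_{Y_i}$ is the Cartan matrix of $\End_{KG}(U)$. Finite global dimension makes it invertible over $\ZZ$. So the $\chi_{Y_i}$ are a basis of a unimodular sublattice $\mathcal L$, and the character ring is $\mathcal L\oplus\mathcal L^\perp$. An irreducible character has norm one and thus lies in $\mathcal L$ or in $\mathcal L^\perp$. It cannot lie in $\mathcal L^\perp$, because $\mathcal L$ contains the regular character.
\end{proof}

\subsection{Endomorphism rings and their quotients}\label{sub:B}
Let $U=K\oplus U'$ be any finite dimensional $KG$-module with $KG\in\add U$. Put
\[
B=B(U)=\End_A(S\otimes U)=\bigoplus_{j\geq0}\Hom_{KG}(U,S_j\otimes U),\qquad \Sigma=B_0=\End_{KG}(U).
\]
Let $e\in\Sigma$ be the projection onto $K$, so that $eBe=R$, and let $\Bbar=B/BeB$.

The functor $\Hom_{KG}(U,-)$ identifies $\add U$ with the finitely generated projective $\Sigma$-modules. It also identifies the $A$-modules $S\otimes Z$, for graded $Z\in\add U$, with the finitely generated graded projective $B$-modules. We call a complex $Y_\bu$ in $\add U$, or a complex of graded $A$-modules $S\otimes Z_\bu$, a \emph{resolution} of a module $X$ if the functor turns it into a projective resolution of $X$. In the second case $Z_\bu$ denotes the complex obtained by reduction modulo $S_+$. The resolution is minimal if and only if $Y_\bu$, respectively $Z_\bu$, is a minimal complex.

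Each indecomposable $Y\in\add U$ determines a simple module $L_Y$ over $\Sigma$, hence over $B$. In a minimal resolution of $X$, the multiplicity of $Y$ in $Z_i$ is $\dim\Ext^i_B(X,L_Y)$. The simple $\Bbar$-modules in degree zero are the $L_Y$ with $Y\not\cong K$. Taking degree zero parts of resolutions shows that $\gl\Sigma\leq\gl B$.

\begin{proposition}\label{prop:ideal}
Assume that $Be$ and $eB$ are free over $R$.
\begin{enumerate}[\rm(a)]
\item Multiplication is an isomorphism $Be\otimes_ReB\to BeB$, and $\Bbar$ is a torsion $R$-module.
\item $\Ext^i_{\Bbar}(X,X')\cong\Ext^i_B(X,X')$ for all $\Bbar$-modules $X,X'$ and all $i$.
\item $\Bbar$ has finite global dimension if and only if $B$ has.
\end{enumerate}
\end{proposition}

\begin{proof}
By Galois descent, $B$ becomes a matrix algebra over the fraction field of $R$, with $e$ of rank one. So $Be\otimes_ReB\to B$ is generically bijective. Its source is free, and (a) follows. Thus $BeB$ is an idempotent ideal that is projective on both sides. This gives $\Tor^B_i(\Bbar,\Bbar)=0$ for $i>0$, which implies (b) by \cite[Thm.~4.4]{GL}. In particular $\gl\Bbar\leq\gl B$.

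Conversely, every $\Bbar$-module has projective dimension at most $\gl\Bbar+1$ over $B$. For a $B$-module $X$, the kernel and cokernel of $Xe\otimes_ReB\to X$ are $\Bbar$-modules. The source has projective dimension at most $\gl R$, as $eB$ is flat over $R$. This proves (c).
\end{proof}

\section{The Global Dimension}

\subsection{Young modules and transfer}
A \emph{family} is a set $\cF$ of parabolic subgroups that contains $1$ and $G$ and is closed under conjugation and intersection. In this section $U=\bigoplus_{H\in\cF}K[G/H]$. When $\cF$ consists of all parabolic subgroups, the objects of $\add U$ are the \emph{Young modules}.

By Mackey's formula, $\add U$ is closed under duals and tensor products, and $B$ is a direct sum of $R$-modules $S^H$ with $H\in\cF$. So $B$ is free over $R$ and Proposition~\ref{prop:ideal} applies. A complex $Y_\bu$ or $S\otimes Z_\bu$ in nonnegative homological degrees is a resolution exactly if, for every $H\in\cF$, its $H$-invariants are exact in positive degrees.

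For $H\in\cF$, the members of $\cF$ contained in $H$ form a family for $H$, with algebras $B_H$ and $\Sigma_H$. Again by Mackey's formula, three operations take resolutions to resolutions: restriction to $H$, induction from $H$, and tensoring with an object of $\add U$.

\begin{lemma}\label{lem:transfer}
For $H\in\cF$ one has $\gl B_H\leq\gl B$ and $\gl\Sigma_H\leq\gl\Sigma$, with equality if $p\nmid[G:H]$.
\end{lemma}

\begin{proof}
A module has projective dimension at most $l$ if and only if the differential $\partial=\partial_{l+1}$ of a resolution satisfies $\partial h\partial=\partial$ for some homomorphism $h$. This property survives restriction and passage to direct summands. A resolution for $H$ is a summand of the restriction of its induction, which gives the inequalities. If $p\nmid[G:H]$ and $\partial$ is $G$-linear, then an $H$-linear $h$ can be averaged over $G/H$.
\end{proof}

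\subsection{Sylow subgroups that permute a basis}

\begin{proposition}\label{prop:young}
Let $G$ be generated by pseudo-reflections, and suppose that $P$ permutes a basis of $V$. Then $Q$ acts on some basis as a Young subgroup $\fS_{n_1}\times\dots\times\fS_{n_r}$, where all $n_i$ are powers of $p$. Moreover, $R$ is a polynomial ring.
\end{proposition}

\begin{proof}
By (P1), an element is a pseudo-reflection on $V$ if and only if it is one on $\widehat V$, and $Q$ is the pointwise stabilizer of $\widehat V^P$. By Steinberg's theorem in characteristic zero \cite{Ste}, $Q$ is generated by pseudo-reflections.

Decompose $V$ into indecomposable $KQ$-modules. A pseudo-reflection acts nontrivially on only one of them, so $Q$ is the product of its images on the summands. Each summand $V'$ is a summand of a transitive permutation module, so $V'^P=V'^Q$ is a line. For the first assertion we may therefore assume that $V$ is indecomposable over $Q$, that $P$ is transitive on a basis, and that $n=p^a>1$.

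Over an algebraically closed field of characteristic zero, $\widehat V$ is the sum of a trivial line and a faithful reflection representation $W$ of $Q$ with $W^P=0$. This $W$ is irreducible. Otherwise $Q=Q_1\times Q_2$ and $W=W_1\oplus W_2$, with $W_i\neq 0$ and $Q_i$ acting only on $W_i$. Since $W^P=0$, we can choose central elements $z_i\neq1$ of $P$ in $Q_i$. A nontrivial central element of $P$ fixes no basis vector and so has trace zero on $\widehat V$. Then $(1-z_1)(1-z_2)$ has trace $n$ on $\widehat V$, although it acts as zero.

Let $N\neq1$ be an abelian normal subgroup of $Q$. Then $W^N=0$. If its $p'$-part $N'$ were nontrivial, then likewise $W^{N'}=0$, and the line $V^{N'}$ would be a summand of $V$. So $N\leqslant P$, and $N$ is transitive, hence regular, on the basis. Thus $|N|=n$ and $W$ is a sum of distinct characters of $N$.

For $n=2$ the group $Q$ is cyclic, so $Q=\fS_2$. For $n>2$ it follows that $Q$ has trivial centre. By the classification \cite{ST}, $Q$ is then $\fS_n$, or $G(m,l,n-1)$ with $m\geq2$ and $l\mid m$, or the Weyl group of type $E_6$. The last would need $n=p=7$, but its order is prime to $7$. For $G(m,l,n-1)$ the diagonal subgroup gives $m^{n-1}/l=n$. This leaves $G(3,3,2)=\fS_3$ and $G(2,2,3)=\fS_4$. So $Q=\fS_n$, and $W$ is its standard representation.

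Let $s_i=(i,i+1)$ and $c=(1,2,\dots,n)$. As $c$ is a $p$-element with $\dim V^c=1$, the operator $1-c$ is a single nilpotent Jordan block on $V$. The map $V\to\bigoplus_i(1-s_i)V\cong K^{n-1}$ has the line $V^Q$ as kernel, so it is onto. Hence some vector $v_1$ is fixed by $s_2,\dots,s_{n-1}$ but not by $s_1$. Let $V'$ be the span of its orbit $v_1,\dots,v_n$. The vector $(1-c)v_i=v_i-v_{i+1}$ spans $(1-s_i)V$, so
\[
(1-c)V\subseteq\sum_i(1-s_i)V\subseteq(1-c)V'.
\]
Every proper $c$-stable subspace lies in $(1-c)V$, and $(1-c)^2V\neq(1-c)V$. Thus $V'=V$, and the $v_i$ form the required basis.

The last assertion follows by a variant of Chevalley's argument. Let $G$ and $S$ act on $\mathcal E=\End_R(S)$ by composition on the left. For a pseudo-reflection $s$, all values of $s-1$ on $S$ are divisible by the equation of the mirror. So $G$ acts trivially on $\mathcal E/S_+\mathcal E$. As $S$ is free over $S^Q$, this quotient is spanned by the image of $\Hom_R(S,S^Q)$. Averaging over $G/Q$ shows that it is spanned by the image of $\Hom_R(S,R)$. By Nakayama's lemma $\mathrm{id}_S\in S\cdot\Hom_R(S,R)$. So $S$ is projective over $R$, and $R$ is regular.
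\end{proof}

\subsection{Resolving the simple modules}
Here $\cF$ consists of all parabolic subgroups. We use Totaro's theorem \cite{Tot}: the Schur algebra $S(m,m)=\End_{K\fS_m}((K^m)^{\otimes m})$ has global dimension $2(m-\alpha_p(m))$, where $\alpha_p(m)$ is the sum of the $p$-adic digits of $m$.

\begin{proposition}\label{prop:suff}
Suppose that $P$ permutes a basis of $V$. Let $S\otimes Z_\bu$ be the minimal resolution over $B$ of a simple $\Sigma$-module $L$. Then it is bounded, and for all $D\leqslant P$,
\begin{equation}\label{eq:vanish}
H_i(Z_\bu(D))=0\quad\text{for }i>2n-r_D .
\end{equation}
In particular, $\gl B\leq2n-r$.
\end{proposition}

\begin{proof}
Use the basis of Proposition~\ref{prop:young}. The pointwise stabilizer $H$ of $V^D$ lies in $Q$. So it is the Young subgroup that has the same $r_D$ orbits on the basis as $D$. Hence $\Sigma_H$ is Morita equivalent to a tensor product of $r_D$ Schur algebras $S(m,m)$, where the numbers $m$ are powers of $p$ with sum $n$. Thus $\gl\Sigma_H=2(n-r_D)$. Taking $D=P$, Lemma~\ref{lem:transfer} gives $\gl\Sigma=2(n-r)$. So the minimal resolution $Y_\bu$ of $L$ over $\Sigma$ is bounded, and restriction to $H$ shows
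\begin{equation}\label{eq:Y}
H_i(Y_\bu(D))=0\quad\text{for }i>2(n-r_D).
\end{equation}

Next we construct a substitute for the Koszul complex. Let $F_\bu=S\otimes W_\bu\to S/S_+=K$ be the minimal resolution of the $B$-module $e\Sigma=\Hom_{KG}(U,K)$. The group $Q$ permutes the monomials of $S_j$ with parabolic stabilizers, and $S_j$ is a summand of $\operatorname{Ind}_Q^GS_j$. So $S_j$ is a Young module, and $B$ is projective over $\Sigma$. Since $e\Sigma$ is projective over $\Sigma$ too, the augmented complex $F_\bu\to K$ is split exact over $KG$. All syzygies are then projective over $\Sigma$, so their projective covers are bijective in the lowest degree. Therefore $W_i$ lives in internal degrees $\geq i$.

By split exactness, $F_\bu(D)=S(D)\otimes W_\bu(D)$ is a free resolution of $K$ over $S(D)$. This ring has the $D$-fixed monomials as a basis. So it is the polynomial ring on the $r_D$ products of the variables in a $D$-orbit, and
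\begin{equation}\label{eq:W}
H_i(W_\bu(D))=\Tor_i^{S(D)}(K,K),\quad\text{which is zero for }i>r_D .
\end{equation}
In each internal degree, $W_\bu$ is a bounded minimal complex. Lemma~\ref{lem:bouc} now gives $W_i=0$ for $i>n$.

Finally, $F_\bu\otimes Y_\bu\to Y_\bu$ is $A$-linear and is a homotopy equivalence over $KG$. So $F_\bu\otimes Y_\bu$ is a bounded resolution of $L$ over $B$, and
\begin{equation}\label{eq:kunneth}
H_*(Z_\bu(D))\cong H_*(W_\bu(D))\otimes H_*(Y_\bu(D)).
\end{equation}
This proves \eqref{eq:vanish}. As $r_D\geq r$, the bound on $\gl B$ follows from Lemma~\ref{lem:bouc}.
\end{proof}

\subsection{The converse}
We need the New Intersection Theorem \cite[Section 9.4]{BH}: over a noetherian local ring $T$ containing a field, a nonexact complex $0\to T^{b_l}\to\dots\to T^{b_0}\to0$ with homology of finite length has $l\geq\dim T$.

\begin{proposition}\label{prop:nec}
Let $\cF$ be any family. If $B$ has finite global dimension, then $P$ permutes a basis of $V$.
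\end{proposition}

\begin{proof}
As $\gl\Sigma<\infty$, the minimal resolution $Y^j_\bu\to S_j$ of the $\Sigma$-module $\Hom_{KG}(U,S_j)$ is bounded. We claim that
\begin{equation}\label{eq:claim}
H_i(Y^j_\bu(D))=0\quad\text{for all }i>0,\ j\geq0\text{ and all }D.
\end{equation}
Then $Y^1_\bu$ has length zero by Lemma~\ref{lem:bouc}. So $V^*=S_1$ lies in $\add U$, which proves the proposition.

The claim is clear for $D=1$. Fix $D\neq1$. By Lemma~\ref{lem:transfer} we may replace $G$ by the smallest member of $\cF$ that contains $D$. Then $U=K\oplus U'$ with $U'(D)=0$. Let $I_\bu$ be a finite projective resolution of the left $\Sigma$-module $U(D)=K$, and put $X_\bu=B\otimes_\Sigma I_\bu$. This is a bounded complex of finitely generated graded projective left $B$-modules, hence of free $R$-modules.

For $Y\in\add U$ one has $\Hom_{KG}(U,Y)\otimes_\Sigma U(D)=Y(D)$. So in internal degree $j$,
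\[
H_i(eX_\bu)_j=H_i(Y^j_\bu(D)),\qquad H_i((1-e)X_\bu)_j=H_i\big((Y^j_\bu\otimes U')(D)\big)=0 .
\]
Thus $(1-e)X_\bu$ is exact, and it stays exact modulo $R_+$. The homology of $X_\bu$ and of $\overline X_\bu=X_\bu\otimes_RK$ therefore consists of modules over $T=B/B(1-e)B$. This ring is a graded quotient of $eBe=R$, and it is nonzero because $H_0(X_\bu)\neq0$. Let $a$ and $m$ be the top homological degrees in which $X_\bu$ and $\overline X_\bu$ have homology. We must show that $a=0$.

Let $\fp\subset R$ be an associated prime of $H_a(X_\bu)$, with residue field $\kappa$ and height $h\geq n-\dim T$. Over the regular local ring $R_\fp$ one has $\Tor_h(\kappa,H_a(X_\bu)_\fp)\neq0$. This is the top corner of the hyperhomology spectral sequence, so $H_{a+h}(\kappa\otimes_RX_\bu)\neq0$. But over $R$ the complex $X_\bu$ is homotopy equivalent to a free complex that vanishes above degree $m$. Hence
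\begin{equation}\label{eq:m}
m\geq a+n-\dim T.
\end{equation}

Let $E_\bu$ be the minimal projective resolution of the $B$-module $e\Sigma=eB/eB_+$, which is bounded by hypothesis. Then $E_\bu\otimes_BT$ is a complex of graded free $T$-modules whose differentials have entries in $T_+$. Its homology is annihilated by $R_+$, and $H_0=K$. By the New Intersection Theorem its length $l$ satisfies
\begin{equation}\label{eq:l}
l\geq\dim T.
\end{equation}
For a graded $T$-module $N\neq0$ of finite length, $\Tor^B_i(e\Sigma,N)$ vanishes for $i>l$. It does not vanish for $i=l$, because $N$ has a nonzero socle. The spectral sequence
\[
\Tor_i^B(e\Sigma,H_j(\overline X_\bu))\Longrightarrow H_{i+j}(E_\bu\otimes_B\overline X_\bu)
\]
thus shows that the top homology of $E_\bu\otimes_B\overline X_\bu$ lies in degree $l+m$.

On the other hand, $E_\bu\otimes_BX_\bu$ is a complex of free $R$-modules quasi-isomorphic to $e\Sigma\otimes_BX_\bu=eI_\bu$, hence to $K$. So the homology of $E_\bu\otimes_B\overline X_\bu$ is $\Tor^R_*(K,K)$, and $l+m=n$. Adding \eqref{eq:m} and \eqref{eq:l} gives $a\leq0$.
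\end{proof}

\begin{theorem}\label{thm:A}
Let $\cF$ consist of all parabolic subgroups. Then $\Bbar$ is a Cohen--Macaulay $R$-module of dimension $n-1$, and conditions {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem~A are equivalent.
\end{theorem}

\begin{proof}
The algebra $\Bbar$ is nonzero, since $KG$ has a nontrivial indecomposable summand. By Proposition~\ref{prop:ideal}(a) it is a torsion $R$-module of projective dimension one, which gives the first statement. Conditions (a) and (b) are equivalent by Propositions~\ref{prop:ideal}(c), \ref{prop:suff} and~\ref{prop:nec}. Proposition~\ref{prop:young} gives (b)$\Rightarrow$(c), and (c)$\Rightarrow$(b) holds because $P\leqslant Q$.
\end{proof}

\subsection{The exact value}

\begin{proposition}\label{prop:exact}
Let $p$ be odd, let $\cF$ consist of all parabolic subgroups, and suppose that $P$ permutes a basis of $V$. Then $\gl\Bbar=n+(p-1)\nu-\varepsilon$, with $\nu$ and $\varepsilon$ as in Theorem~B.
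\end{proposition}

\begin{proof}
Put $d=2n-r$. The exponent of $p$ in $(p^a)!$ is $(p^a-1)/(p-1)$, so $d=n+(p-1)\nu$ by Proposition~\ref{prop:young}. By Proposition~\ref{prop:ideal}(b), $\gl\Bbar$ is the largest $i$ with $\Ext^i_B(L,L')\neq0$ for simple modules $L,L'\not\cong L_K$.

\emph{Step 1: the Young modules with $Y(P)\neq0$.} A parabolic subgroup contains $P$ if and only if it contains $Q$. So for a Young module $Y$, the action of $N_G(P)$ on $Y(P)$ factors through $N_G(P)/N_Q(P)$, which is $C$ by the Frattini argument. Also $K[G/Q](P)=KC$. By (P3), the indecomposable Young modules with $Y(P)\neq0$ correspond to the simple $KC$-modules $E=Y(P)$. Write $Y_E$ for these modules and $L_E$ for the corresponding simple modules. By Schur's lemma, $(-)(P)$ annihilates the differentials of a minimal complex of Young modules. Hence, if $S\otimes Z_\bu$ is the minimal resolution of $L$, then $\dim\Ext^i_B(L,L_E)$ is the multiplicity of $E$ in $H_i(Z_\bu(P))$.

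Suppose that $l=\pd_BL\geq d-1$, and let $Y$ be an indecomposable summand of $Z_l$. Lemma~\ref{lem:bouc} and \eqref{eq:vanish} give $D\leqslant P$ with $Y(D)\neq0$ and $r_D\leq r+1$. Both $r_D$ and $r$ are congruent to $n$ modulo $p-1$, so $V^D=V^P$. Then $D$ and $P$ have the same fixed points on $G/H$ for all parabolic $H$, and $Y(P)\cong Y(D)$ by (P2). Thus
\begin{equation}\label{eq:top}
\text{if $\pd_BL=l\geq d-1$ and $\Ext^l_B(L,L')\neq0$, then $L'$ is some $L_E$.}
\end{equation}
Moreover, $\Hom_S(-,S)$ induces an anti-automorphism of $B$, so that
\begin{equation}\label{eq:sym}
\dim\Ext^i_B(L_Y,L_{Y'})=\dim\Ext^i_B(L_{Y'^*},L_{Y^*}).
\end{equation}

\emph{Step 2: the groups $\Ext^d$.} Let $Y_\bu$ be the minimal resolution of $L_K$ over $\Sigma$. For a Young module $Y$, the dimension of $H_0\Hom_{KG}(Y,Y_\bu)$ is the multiplicity of $K$ as a summand of $Y$, which is $\dim Y(P)^C$. Applied to $Y\otimes Y_E^*$, this shows that $Y_\bu\otimes Y_E$ resolves $L_E$. Applied to $K[G/H]$ for $H\leqslant Q$, it shows that the restriction of $Y_\bu$ resolves the simple module $L_K$ of $\Sigma_Q$. So over $Q$ the complex $Y_\bu$ is homotopy equivalent to the outer tensor product of the corresponding resolutions for the factors $\fS_{n_i}$.

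For $\fS_m$ with $m=p^a$, the module $L_K$ corresponds to the $a$th Frobenius twist of the natural representation of $\GL_m$. Its self-extensions over $S(m,m)$ in the top degree $2m-2$ form a line \cite[Thm.~4.5]{FS}. Hence $\Theta=H_{2(n-r)}(Y_\bu(P))$ is a line.

The group $C$ acts trivially on $\Theta$. To see this, note that for Young modules $Y(P)$ is the quotient of $Y^Q$ by the traces from proper parabolic subgroups of $Q$. Conjugation by $g\in N_G(Q)$ preserves the transpositions, which are the pseudo-reflections of $Q$. So after multiplication by an element of $Q$, it just permutes isomorphic factors. The action of $g$ and the corresponding permutation of tensor factors are chain maps lifting the identity, both semilinear for this automorphism of $Q$. They are therefore homotopic. The second acts trivially on $\Theta$, which is a tensor product of lines in even degrees.

Let $\delta=\Tor_r^{S(P)}(K,K)$, the determinant of $S(P)_+/S(P)_+^2$. By \eqref{eq:Y}--\eqref{eq:kunneth}, for $L=L_E$ we get $H_d(Z_\bu(P))\cong\delta\otimes E$. Together with \eqref{eq:top} and \eqref{eq:sym} this shows
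\[
\Ext^d_B(L,L')\neq0\iff(L,L')=(L_E,L_{\delta\otimes E})\text{ for some }E.
\]
So $\gl\Bbar=d$ if and only if $E$ and $\delta\otimes E$ are both nontrivial for some $E$. This means that $|C|\geq3$, or that $|C|=2$ and $\delta$ is trivial.

Restriction to $V^P$ identifies $S(P)$ with $K[y_1^{n_1},\dots,y_r^{n_r}]$, where the $y_i$ are coordinates on $V^P$. The $C$-stable subspaces $\{y\in(V^P)^*\mid y^{p^a}\in S(P)\}$ filter $(V^P)^*$, and $S(P)_+/S(P)_+^2$ is a sum of Frobenius twists of the successive quotients. So for $|C|=2$, the character $\delta$ is the determinant on $V^P$. We conclude that $\gl\Bbar=d$ exactly when $\varepsilon=0$.

\emph{Step 3: the cases $\varepsilon>0$.} If $P=1$, then $|G|=2$ and $\Bbar$ is a polynomial ring in $n-1$ variables. Let $P\neq1$, so that $d\geq n+2$. If $\pd_BL=l>n$, then $Z_l\to Z_{l-1}$ is injective by \eqref{eq:vanish} for $D=1$. By minimality,
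\begin{equation}\label{eq:next}
\text{$Z_l\oplus Z_{l-1}$ has an indecomposable summand other than $K$.}
\end{equation}
For $\varepsilon=1$, applying this to $L_\delta$ gives $\gl\Bbar=d-1$.

Let $C=1$. Every $L\not\cong L_K$ has $\pd_BL\leq d-1$, and \eqref{eq:top} gives $\gl\Bbar\leq d-2$. By \eqref{eq:next} for $L_K$ and by \eqref{eq:sym}, some $L\not\cong L_K$ has $\pd_BL=d-1$. Applying \eqref{eq:next} to this $L$ gives $\gl\Bbar=d-2$.
\end{proof}

\section{Noncommutative resolutions of modular discriminants}

In this section $G$ is a true reflection group.

\subsection{From representations to matrix factorizations}
For a finite dimensional $KG$-module $Y$ put
\[
N_1(Y)=(S\otimes Y)^G\ \subseteq\ N_0(Y)=(J^{-1}S\otimes Y)^G,\qquad M(Y)=N_0(Y)/N_1(Y).
\]
Call $Y$ \emph{admissible} if $N_0(Y)$ and $N_1(Y)$ are free over $R$. Then the inclusion and the map $\Delta\colon N_0(Y)\to N_1(Y)$ form a matrix factorization of $\Delta$, so $M(Y)$ is CM over $R/(\Delta)$. By \eqref{eq:anti}, for parabolic $H$ and $Y=K[G/H]$ we have
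\[
N_1(Y)=S^H,\qquad N_0(Y)=(J_H/J)S^H,\qquad M(Y)\cong S^H/(J/J_H).
\]
So Young modules are admissible. In particular $N_0(K)=N_1(K)=R$, and $M(KG)\cong S/(J)$ is faithful over $R/(\Delta)$.

\begin{proposition}\label{prop:iso}
Let $U=K\oplus U'$ be admissible, with $KG\in\add U$, and let $B=B(U)$. Then $Be$ and $eB$ are free over $R$, and the natural map $B\to\End_{R/(\Delta)}(M(U))$ is surjective with kernel $BeB$.
\end{proposition}

\begin{proof}
Write $X=S\otimes U$ and $N_i=N_i(U)$. We first show that
\begin{equation}\label{eq:pairs}
B=\{\varphi\in\End_R(N_0)\mid\varphi(N_1)\subseteq N_1\}.
\end{equation}
Let $F$ be the fraction field of $S$. By Galois descent $F\otimes_RN_0=F\otimes_SX$. So $B$ embeds in the right hand side, and each $\varphi$ there extends to an equivariant $F$-linear endomorphism of $F\otimes_SX$. As $X$ is free over $R$, it remains to check that $\varphi$ preserves $X_\fp$ for each prime $\fp\subset R$ of height one.

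If $\Delta\notin\fp$, then $G$ acts freely on $\Spec S_\fp$, and descent gives $X_\fp=S_\fp N_1$. Let $\Delta\in\fp$. The group $\Gamma=G\cap\SL(V)$ contains no pseudo-reflections, so it acts freely on $\Spec S_\fp$, and $X_\fp$ is generated by $X_\fp^\Gamma$. Since $2$ is invertible in $R_\fp$, we have $X_\fp^\Gamma=(N_1\oplus JN_0)_\fp$. In both cases $\varphi$ preserves $X_\fp$, which proves \eqref{eq:pairs}.

As $N_0$ is free, every endomorphism of $N_0/N_1$ lifts to $N_0$. So the map is onto, with kernel $\Hom_R(N_0,N_1)$. By \eqref{eq:pairs}, $Be=N_1$ and $eB=\Hom_R(N_0,R)$. These modules are free, and their product is the kernel.
\end{proof}

\subsection{The main theorem}
From now on $U=\bigoplus_HK[G/H]$, the sum over all parabolic subgroups, and $M=M(U)$.

\begin{theorem}\label{thm:main}
There is an isomorphism of graded rings $\Bbar\cong\End_{R/(\Delta)}(M)$, and both $M$ and $\Bbar$ are CM over $R/(\Delta)$. The ring $\Bbar$ is an NCR of $R/(\Delta)$ if and only if $P$ permutes a basis of $V$. Its global dimension is then $n+(p-1)\nu-\varepsilon$.
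\end{theorem}

\begin{proof}
The module $M$ is faithful and CM, as seen above. Now combine Proposition~\ref{prop:iso}, Theorem~\ref{thm:A} and Proposition~\ref{prop:exact}.
\end{proof}

\begin{corollary}[McKay correspondence]\label{cor:mckay}
The assignment $Y\mapsto M(Y)$ is a bijection, on isomorphism classes, from the indecomposable Young modules $Y\not\cong K$ to the indecomposable summands of $M$. If $P$ permutes a basis of $V$, then moreover:
\begin{enumerate}[\rm(a)]
\item The characters of the indecomposable Young modules form a $\ZZ$-basis of the ring of virtual characters. So $M$ has as many nonisomorphic indecomposable summands as $G$ has nontrivial irreducible complex characters.
\item If $Y$ is a Young module with $KG\in\add Y$ and $\End_{R/(\Delta)}(M(Y))$ is an NCR, then $\add M(Y)=\add M$.
\end{enumerate}
\end{corollary}

\begin{proof}
Summands are taken in the graded category, up to shift. The ring $\End_{R/(\Delta)}(M)$ is nonnegatively graded, with degree zero part $\Sigma/\Sigma e\Sigma$. The primitive idempotents of $\Sigma$ that belong to distinct Young modules $Y\not\cong K$ remain primitive and inequivalent in this quotient, while $M(K)=0$. This gives the bijection.

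Part (a) is Lemma~\ref{lem:count}, since $\gl\Sigma\leq\gl B<\infty$. In (b), the algebra $B(K\oplus Y)$ has finite global dimension by Propositions~\ref{prop:iso} and~\ref{prop:ideal}, and so has its degree zero part. By Lemma~\ref{lem:count}, $K\oplus Y$ has as many distinct indecomposable summands as $U$.
\end{proof}

\begin{corollary}\label{cor:arr}
Let $p$ divide $|G|$. Then $\End_{R/(\Delta)}(S/(J))$ is an NCR if and only if $P$ permutes a basis of $V$ and $G$ has exactly one conjugacy class of elements of order divisible by $p$.
\end{corollary}

\begin{proof}
Let $k$ be the number of conjugacy classes and $\ell$ the number of classes of elements of order prime to $p$. The module $K\oplus KG$ has $\ell+1$ distinct indecomposable summands. If $S/(J)$ gives an NCR, then $B(K\oplus KG)$ has finite global dimension. Proposition~\ref{prop:nec} for the family $\{1,G\}$ shows that $P$ permutes a basis, and Lemma~\ref{lem:count} gives $k=\ell+1$. Conversely, under these two conditions Corollary~\ref{cor:mckay}(a) gives $\add U=\add(K\oplus KG)$. So $\add M=\add S/(J)$, and Theorem~\ref{thm:main} applies.
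\end{proof}

\subsection{Coda: the discriminant over the integers}
Let $\fS_n$, $n\geq2$, act on $S=\ZZ[x_1,\dots,x_n]$. Then $R$ is the ring of coefficients of $f=\prod_i(t-x_i)$, and $\Delta$ is the discriminant of $f$. For a Young subgroup $H$, the ring $S^H$ parametrizes factorizations $f=f_1\cdots f_k$ with prescribed degrees. Up to sign, $J/J_H$ is the product of the resultants $\operatorname{Res}(f_i,f_j)$ with $i<j$.

\begin{theorem}\label{thm:Z}
Let $M=\bigoplus_HS^H/(J/J_H)$, the sum over all Young subgroups. Then $\End_{R/(\Delta)}(M)$ is CM over $R/(\Delta)$ and is an NCR of global dimension at most $2n$. Its base change to an algebraically closed field of odd characteristic is the resolution of Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
Define $B$ using $\bigoplus_H\ZZ[\fS_n/H]$. The rings $S^H$ are free over the regular ring $R$, and \eqref{eq:anti} holds over $\ZZ$. The only primes of height one in $S$ with nontrivial inertia group are the $(x_i-x_j)$. Their inertia groups are generated by a transposition, and they do not contain $2$. So the proofs of Propositions~\ref{prop:ideal} and~\ref{prop:iso} apply unchanged. They show that $\Bbar\cong\End_{R/(\Delta)}(M)$, that $\pd_R\Bbar=1$, and that $\gl\Bbar\leq\gl B$.

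Invariants of permutation modules commute with base change, and hence so do $B$ and $\Bbar$. As $B$ is module-finite over $R$, its global dimension is the supremum of the projective dimensions of its simple modules. Each of these is annihilated by some prime $p$, which is a nonzerodivisor on $B$. So its projective dimension is at most $1+\gl(B\otimes_\ZZ\overline\FF_p)$. This is at most $2n$ by Proposition~\ref{prop:suff}, which also holds for $p=2$.
\end{proof}

\section{Extended examples: Weyl groups and a dihedral group}\label{sec:ex}

Let $p$ be odd. Suppose that $G$ is generated by reflections of order two and that $P$ permutes a basis. Then $R$ is polynomial by Proposition~\ref{prop:young}. There are no transvections, as the fixed space of an element of order $p$ has codimension at least $p-1$. All determinants are $\pm1$, so $G$ is a true reflection group and Theorem~\ref{thm:main} gives an NCR.

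\begin{example}
Let $G=\fS_n$ act on $K^n$, and let $n=\sum a_ip^i$ be the $p$-adic expansion. Then $r=\sum a_i$ and $C=\prod\fS_{a_i}$, so
\[
\gl\End_{R/(\Delta)}(M)=2n-\sum a_i-\max\Big(0,\,3-\prod a_i!\Big).
\]
The indecomposable summands of $M$ are the $M(Y^\lambda)$, where $Y^\lambda$ is the classical Young module of a partition $\lambda\neq(n)$. By Corollary~\ref{cor:arr}, all of them occur in $S/(J)$ precisely when $n\leq p+1$. For $n=p+2$ exactly one is missing. It belongs to the summand of dimension $n-1$ of $K^n$, and it is $M(K^n)=R[t]/(f(t),f'(t))$, the normalization of the discriminant. So in characteristic $3$ the discriminant of the quintic is not resolved by the arrangement, but it is resolved by the sum of the arrangement and the normalization.
\end{example}

\begin{example}
The groups $G(m,m,n)$ and $G(2m,m,n)$ with $p\nmid m$ have a Sylow $p$-subgroup of permutation matrices. This includes the Weyl groups of types $B$, $C$ and $D$. Let the other Weyl groups act on the root lattice modulo $p$, with $p$ very good. In type $A_n$ we have $p\nmid n+1$, so $V$ is a summand of $K^{n+1}$. For the exceptional types, the modular cases are $(E_6,5)$, $(E_7,5)$, $(E_7,7)$ and $(E_8,7)$. In each of them $P$ has order $p$ and lies in the Weyl group of a subsystem of type $A_p$. Its lattice has discriminant $p+1$, so it splits off modulo $p$ with a complement on which $P$ acts trivially. Thus $P$ permutes a basis in all these cases.

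Now let $p\geq5$ divide $n$, and let $\fS_n$ act on $\{\sum x_i=0\}\subset K^n$. This is a true reflection group, whose basic invariants are the elementary symmetric functions of degrees $2,\dots,n$. A product of $n/p$ disjoint $p$-cycles has a Jordan block of size $p-1$, so it permutes no basis. Here $\End_{R/(\Delta)}(M)$ has infinite global dimension.
\end{example}

In our last example no choice of representations helps. Let $p=5$ and $S=K[a,b,c]$, and let $G$ be the dihedral group of order $10$ generated by
\[
g\colon(a,b,c)\mapsto(a,\ b+a,\ c+2b+a),\qquad s\colon(a,b,c)\mapsto(a,-b,c).
\]
The invariants $a$, $q=b^2-ac$ and $w=\prod_{i=0}^4g^i(c)$ form a system of parameters whose degrees multiply to $10$. So $R=K[a,q,w]$, and $G$ is a true reflection group. The polynomials of degree less than $5$ in $c$ form a $G$-stable complement to $wS$. Hence, for any $Y$, reduction modulo $w$ commutes with taking invariants of $S\otimes Y$. It follows that $w,a,q$ is a regular sequence on $(S\otimes Y)^G$. As $N_0(Y)\cong N_1(Y\otimes\det)$, every $Y$ is admissible.

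\begin{proposition}\label{prop:nogo}
For this group, $\End_{R/(\Delta)}(M(Y))$ has infinite global dimension for every finite dimensional $KG$-module $Y$ with $KG\in\add Y$.
\end{proposition}

\begin{proof}
We first describe $S'=S/(w)$. Since $(g-1)^4c^2=24a^2\neq0$, the module $S_2$ is the sum of $Kq$ and a projective module. The module $S_3$ is a summand of $S_2\otimes S_1$, which is $S_1$ plus a projective module. It has dimension $10$, so it is projective. The same then holds for $S_4$, a summand of $S_3\otimes S_1$. For $j\geq4$, the quotient $S'_j/aS'_{j-1}$ is the space of functions on the five points $(0,1,i)$, $i\in\FF_5$, which $g$ permutes cyclically. So $S'_j$ is projective for all $j\geq3$.

Put $U=K\oplus Y$ and suppose that the assertion fails. Then $B(U)$ has finite global dimension by Propositions~\ref{prop:iso} and~\ref{prop:ideal}. Let $F_\bu=S\otimes Z_\bu\to K$ be the minimal resolution of $\Hom_{KG}(U,K)$, so that $F_0=S$. Let $t\geq0$ be the largest internal degree in which some $Z_i$ is not projective.

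Multiplication by $w$ on $F_i$ splits over $KG$. So $\Hom_{KG}(U,F_\bu/wF_\bu)$ has homology only in the internal degrees $0$ and $5$. In degree $t+2$, the module $F_i/wF_i$ is the sum of $q\otimes(Z_i)_t$ and a projective module, so it lies in $\add U$. If $t\neq3$, this part of the complex is therefore contractible. Then $(Z_\bu)_t$ is contractible modulo maps that factor through projective modules. This is impossible for a minimal complex with a nonprojective term. Hence $t=3$.

Compose $F_1\to S$ with evaluation at the fixed point $(a,b,c)=(0,0,1)$, and restrict to $(F_1)_5=\bigoplus_jS_{5-j}\otimes(Z_1)_j$. The summands with $j=1,2,4,5$ are projective. The map vanishes on the summand with $j=0$, because $F_1$ maps into $S_+$. It also vanishes on $q\otimes(Z_1)_3$, because $q$ vanishes at the point. So the map factors through a projective module, and therefore vanishes on $G$-invariants. But $F_1^G$ maps onto $R_+$, and $w(0,0,1)=1$. This is a contradiction.
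\end{proof}

\end{document}
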